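\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\drop}{\mathrm{drop}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\out}{out}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{The Minimax Regret of Profit Maximization\\ in Contextual Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

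\begin{document}
\maketitle

\begin{abstract}
In each of $T$ rounds, a broker posts one price to a seller and one to a buyer, and earns the difference if both accept. The valuations are linear in a public $d$-dimensional context, with unknown coefficient vectors in the unit ball. We show that the minimax regret for profit, against a broker who knows the valuations, is
\[
\Theta\Big(\min\Big\{T^{2/3},\; d\log\Big(2+\frac{\log T}{\log 2d}\Big)\Big\}\Big)
\qquad\text{for all $d$ and $T$.}
\]
Our algorithm sees only whether the trade took place, and it never loses money in any round. The best previous bound under these two restrictions was $O(d6^d\log T)$. Our lower bound holds without either restriction, so together they cost only a constant factor.

The rate also improves the $O(d\log\log T+d\log d)$ bound known for two-bit feedback and for one-sided contextual pricing. In particular, it is $O(d)$ whenever $T$ is polynomial in $d$.
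\end{abstract}

\section{Introduction}\label{sec:intro}

A seller who faces the same buyer $T$ times can learn the buyer's valuation from posted prices at a total cost of $\Theta(\log\log T)$ \citep{KL03}. This doubly logarithmic rate survives when the valuation is a linear function of changing features \citep{PS22,LPS21}. In \emph{bilateral trade} \citep{MS83}, the party who sets the prices owns nothing. It must buy from one agent and sell to another, so it has two valuations to learn.

We work in the linear model of \citet{GBCCP25} and \citet{CFGLPR26a}. Two vectors $s,b$ are hidden in the unit ball of $\R^d$. In round $t$ the learner sees a context $x_t$, which determines the valuations $s_t=\ip{s,x_t}$ and $b_t=\ip{b,x_t}$. It offers $p_t$ to the seller and asks $q_t$ of the buyer. If both agree, its \textbf{profit} is $q_t-p_t$. Regret is measured against $\sum_t(b_t-s_t)_+$, the profit of a learner who knows $s$ and $b$. Two restrictions make the problem harder than a pair of pricing problems.
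\begin{itemize}
\item With \textbf{one-bit feedback}, the learner is told only whether there was a trade. With two-bit feedback, it would see each agent's answer.
\item Under \textbf{per-round budget balance}, the learner must always choose $p_t\le q_t$.
\end{itemize}
\citet{CFGLPR26a} obtain regret $O(d\log\log T+d\log d)$ under either restriction alone. Under both, their bound is $O(d6^d\log T)$, which is exponentially worse in its dependence on $d$ and on $T$. We remove both losses and find the optimal rate.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
For all $d,T\ge1$, the minimax expected regret for profit in contextual bilateral trade is within absolute constant factors of
\[
\mathcal R(d,T)=\min\Big\{T^{2/3},\; d\log\Big(2+\frac{\log T}{\log 2d}\Big)\Big\}.
\]
This holds with one-bit or two-bit feedback, and with or without per-round budget balance.
\end{theorem}

\paragraph{One-bit Feedback.} The upper bound comes from two tunings of a randomized algorithm that uses one bit per round and is per-round budget balanced.
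\begin{itemize}
\item The tuning for short horizons has regret $O(T^{2/3})$ in every dimension (Theorem~\ref{thm:short}).
\item The tuning for long horizons has regret $O(d\log(2+\log T/\log 2d))$ (Theorem~\ref{thm:long}).
\end{itemize}

\paragraph{Two-bit Feedback.} No algorithm does better, even if it sees both answers and may run a deficit (Proposition~\ref{prop:lower}). The hard instance has $s=0$, and $\mathcal R(d,T)$ is also the minimax rate of one-sided contextual pricing (Corollary~\ref{cor:pricing}). Table~\ref{tab:results} compares the bounds.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Model & Best previous upper bound & This paper\\ \hline
One-bit / BB & $O(d6^d\log T)$ & $\Theta(\mathcal R(d,T))$\\
One-bit / non-BB & $O(d\log\log T+d\log d)$ & $\Theta(\mathcal R(d,T))$\\
Two-bit / BB & $O(d\log\log T+d\log d)$ & $\Theta(\mathcal R(d,T))$\\
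One-sided pricing & $O(d\log\log T+d\log d)$ & $\Theta(\mathcal R(d,T))$\\ \hline
\end{tabular}
\caption{Regret for profit. BB means per-round budget balance. The first three previous bounds are from \citet{CFGLPR26a}, and the last is from \citet{LPS21}.}
\label{tab:results}
\end{table}

\paragraph{Comparison with previous work.} \citet{CFGLPR26a} also study gain from trade. For that objective, \citet{CFGLPR26b} recently replaced the one-bit bound $O(d6^d)$ by the optimal $\Theta(\sqrt d)$. Their algorithm posts the same price to both agents and so earns no profit. To our knowledge, the bounds in Table~\ref{tab:results} had not been improved.

\citet{CFGLPR26a} state a lower bound of $\Omega(d\log\log(T/d))$ for profit, which can exceed $\mathcal R(d,T)$, for example at $T=d^2$. Their construction puts a valuation of constant size on every coordinate, so its vector $b$ lies outside the unit ball. It is valid for hidden vectors in the cube and contexts in the $\ell_1$ ball. Our algorithm is optimal in that normalization too: it has regret $O(d\log\log(4+T/d))$ for every pair of dual norms (Theorem~\ref{thm:norms}).

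\paragraph{Future Directions.} Our algorithm is randomized, and we do not know whether a deterministic one can match it with one bit and budget balance. Our absolute constants are large, and we have not tried to reduce them.

\subsection{Technical Challenges and Our Approach}

\paragraph{Ambiguous refusals.} For each agent we keep a center $c$ and a positive definite matrix $A$, which we think of as an ellipsoid. Progress toward the hidden vector $z$ is measured by $(z-c)^\top A^{-1}(z-c)+F(A)$. \citet{CFGLPR26b} use this potential with $F(A)=\tr A$, and they let the ellipsoid expand as well as shrink. Expansion is how we use an ambiguous refusal. If a cautious offer fails, one of the two estimates is far off, and expanding \emph{both} ellipsoids lowers the potential whichever agent refused.

\paragraph{The cost of learning.} For gain from trade, a successful trade has no regret. For profit it does, so the learner must keep refining its estimates even when the surplus is large and every refusal costs a constant. Shrinking an ellipsoid by a constant factor per refusal only leads to $O(d\log T)$. For the optimal rate, one refusal has to shrink a width $\sigma$ to $\sigma^{1+\Omega(1)}$.

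\paragraph{Bracketing a quantile.} To achieve this we also keep log-concave densities, one per agent at each of the doubly exponential scales used by \citet{KL03} and \citet{LPS21}. As in the latter work, a low quantile supplies a candidate price. We usually post just below the candidate, and occasionally just above it. If the higher offer fails, we act as if the valuation were at the candidate and shrink the ellipsoid polynomially. This step can be badly wrong. But it is wrong only when the lower offer would fail too, and the lower offer is so much more frequent that its expansions cover the damage in expectation. The learner never has to find out who refused.

\subsection{Related Work}

\paragraph{Online Contextual Pricing.} \citet{CLP20} use ellipsoids to obtain regret logarithmic in $T$. \citet{PS22} obtain $\mathrm{poly}(d)\log\log T$, and \citet{LPS21} obtain $O(d\log\log T+d\log d)$. The idea of replacing sets of consistent vectors by log-concave densities, which tolerate wrong updates, comes from \citet{PPS22}. For the symmetric loss, the optimal rate is now known to be $\Theta(\sqrt d)$ \citep{CFGLPR26b,Sak26}.

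\paragraph{Variable-Metric Methods.} Self-normalized rank-one updates like ours also appear in online inverse optimization. See \citet{GGLMPW26}, whose algorithm undoes earlier updates, and the references there.

\paragraph{Online Learning and Bilateral Trade.} Regret minimization in bilateral trade was introduced by \citet{CCCFL24}. Profit without contexts is studied by \citet{BDFL26} and \citet{CLM26}, and gain from trade with Lipschitz valuations by \citet{CBC26}. The rates in these models are polynomial in $T$.

\section{Model and Preliminaries}\label{sec:model}

Let $\B$ be the Euclidean unit ball of $\R^d$, and let $s,b\in\B$ be hidden. In round $t=1,\dots,T$, the learner sees $x_t\in\B$ and posts $p_t,q_t\in\R$. A trade occurs when $s_t\le p_t$ and $q_t\le b_t$. The \emph{surplus} and the \emph{loss} of the round are
\[
g_t=(b_t-s_t)_+\le2,\qquad \ell_t=g_t-(q_t-p_t)\mathbf 1\{\text{trade}\}.
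\]
We always have $\ell_t\ge0$, and budget balance gives $\ell_t\le g_t$. The regret is the worst case of $\E\sum_t\ell_t$, and the learner knows $T$. Our upper bounds allow $x_t$ to depend on earlier rounds, while our lower bounds use fixed context sequences.

A \emph{single price} is an offer with $p_t=q_t$. When $x_t=0$, any single price has zero loss, so our algorithms may assume $x_t\neq0$. Logarithms are natural, $|I|$ is the length of $I$, and $[a,a']$ is empty if $a>a'$.

\paragraph{Estimates and Markups.} To treat the agents symmetrically, put $z^S=-s$ and $z^B=b$. For each $i\in\{S,B\}$ the algorithm stores a center $c^i\in\R^d$, initially $0$, and a positive definite matrix $A^i$. Within a round we write $x=x_t$ and
\[
\hat s=-\ip{c^S,x},\quad \hat b=\ip{c^B,x},\quad \hat g=\hat b-\hat s,\quad
\sigma_i=\sqrt{x^\top A^ix},\quad \sigma=\max\{\sigma_S,\sigma_B\}.
\]
We call $\sigma_i$ the \emph{width} of agent $i$, and an agent with $\sigma_i=\sigma$ \emph{dominating}. The error vector $e\in\R^2$, which the learner does not know, has entries $e_i=\ip{z^i-c^i,x}$. Thus $e_S=\hat s-s_t$ and $e_B=b_t-\hat b$.

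The offer with \emph{markups} $(o_S,o_B)$ is $p_t=\hat s-o_S$, $q_t=\hat b+o_B$. Agent $i$ accepts it exactly when $o_i\le e_i$, and $q_t-p_t=\hat g+o_S+o_B$. For $w>0$, the surplus that the estimates miss is
\[
\out(w)=\big|[s_t,b_t]\setminus[\hat s-w,\hat b+w]\big|.
\]
By definition,
\begin{equation}\label{eq:out}
g_t\le\out(w)+(\hat g+2w)_+.
\end{equation}

\paragraph{Potentials.} Let
\[
\Psi=\sum_{i\in\{S,B\}}\Big[(z^i-c^i)^\top(A^i)^{-1}(z^i-c^i)+F(A^i)\Big].
\]
A \emph{tuning} specifies a target accuracy $\gamma\in(0,1]$, the initial matrices, the function $F$, and numbers $\kappa_i$ that measure how $F(A^i)$ responds to an update along $x$.
\begin{itemize}
\item \emph{Short tuning.} Let $\gamma=T^{-1/3}$ and $\theta=\gamma^2/8$. Start from $A^i=\theta I$, and set
\[
F(A)=\log\det(A/\theta)+\theta\tr A^{-1}-d,\qquad \kappa_i=1.
\]
\item \emph{Long tuning.} Let $\gamma=1/T$ and $\theta=0$. Let $\eps_0=2^{-60}/\sqrt d$, $\eps_{k+1}=\eps_k^2$ and $L_k=\log(1/\eps_k)$. Let $K\ge2$ be the least integer with $\eps_{K-1}\le\gamma$. Put $\omega_0=1/2$ and $\omega_k=1/L_k$ for $k\ge1$. Start from $A^i=I/d$, and set
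\[
F(A)=\sum_{k=0}^K\omega_k\log\det\Big(I+\frac A{\eps_k^2}\Big),\quad
\kappa_i=\sum_{k=0}^K\omega_k\beta_{i,k},\quad
\beta_{i,k}=\frac{x^\top A^i(\eps_k^2I+A^i)^{-1}A^ix}{\sigma_i^2}.
\]
\end{itemize}
In both tunings $F\ge0$; for the short one, this follows from $\log a+1/a\ge1$. We also have $0<\kappa_i\le1$, since $0<\beta_{i,k}\le1$ and $\sum_k\omega_k\le1/2+1/L_0\le1$. Define
\[
r=\sqrt{\kappa_S\sigma_S^2+\kappa_B\sigma_B^2},\qquad \kappa=r^2/\sigma^2.
\]
Then $\kappa_i\le\kappa\le2$ for a dominating agent $i$.

\paragraph{Updates.} For $\tau>-1$ and $v\in\R$, the \emph{update $(\tau,v)$ of agent $i$} is the simultaneous assignment
\[
c^i\gets c^i+\frac v{1+\tau}\,\frac{A^ix}{\sigma_i^2},\qquad
A^i\gets A^i-\frac\tau{1+\tau}\,\frac{A^ixx^\top A^i}{\sigma_i^2}.
\]
It moves $\ip{c^i,x}$ by $v/(1+\tau)$ and divides $\sigma_i^2$ by $1+\tau$. For $\nu\in\R^2$, the \emph{joint update $(\tau,\nu)$} applies the update $(\tau,r\nu_i)$ to each agent $i$ independently with probability $\sigma_i^2/\sigma^2$. These probabilities put the two agents on a common scale. To \emph{expand} is to perform the joint update $(-1/2,0)$. The next three statements are direct calculations, given in Appendix~\ref{app:model}.

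\begin{lemma}[Single update]\label{lem:single}
The update $(\tau,v)$ of agent $i$ keeps $A^i$ positive definite, and has the following effects.
\begin{enumerate}
\item[(a)] The quadratic term of $\Psi$ changes by
\[
\frac1{\sigma_i^2}\Big[(1+\tau)\Big(e_i-\frac v{1+\tau}\Big)^2-e_i^2\Big]
=\frac1{\sigma_i^2}\Big[\tau e_i^2-2ve_i+\frac{v^2}{1+\tau}\Big].
\]
In particular, if $0\le v\le e_i$, the update $(0,v)$ lowers $\Psi$ by at least $v^2/\sigma^2$.
\item[(b)] The change in $F(A^i)$ is at most $-\frac\tau{1+\tau}\kappa_i+\tau_+\theta/\sigma_i^2$.
\item[(c)] In the long tuning, that change equals $\sum_k\omega_k\log\big(1-\frac\tau{1+\tau}\beta_{i,k}\big)$, and $\beta_{i,k}\ge\sigma_i^2/(\sigma_i^2+\eps_k^2)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Joint update]\label{lem:joint}
Let $u=e/r$, and suppose that $\tau\le0$ or $\sigma>\gamma$. The expected change in $\Psi$ under the joint update $(\tau,\nu)$ is at most
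\[
\kappa\Big[\tau\|u\|^2-2\ip{\nu,u}+\frac{\|\nu\|^2-\tau}{1+\tau}+\frac{\tau_+}4\Big].
\]
In particular, expanding lowers $\Psi$ in expectation by at least
\begin{equation}\label{eq:expand}
\kappa\Big(\frac{\|u\|^2}2-1\Big)\ge\frac{\|e\|^2}{2\sigma^2}-2.
\end{equation}
\end{lemma}

\begin{observation}[Capping]\label{obs:cap}
If $\sigma_i>5$, the update $(1,-2\ip{c^i,x})$ of agent $i$ halves $\sigma_i^2$ and does not increase $\Psi$.
\end{observation}

Every round starts by repeating this update until $\sigma\le5$, which needs no feedback. From now on, all the quantities above refer to the state after capping.

We write $\E_t$ for expectation conditional on the past and on $x_t$. The \emph{drop} of an action is the conditional expected decrease of the potential when that action is taken, and $\drop_t$ is the drop of the whole round. The potential is $\Psi$ in Section~\ref{sec:short}. Section~\ref{sec:long} adds a second term, which the actions of Section~\ref{sec:short} leave unchanged.

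\section{Context-free Bilateral Trade}\label{sec:free}

The form of $\mathcal R(d,T)$ can be seen without contexts. Suppose that the seller's valuation is $0$, and that the buyer's valuation is of constant size and known to within $\Delta$. The search of \citet{KL03} squares the uncertainty at constant cost. Over $n$ rounds, it therefore needs about $\log(\log n/\log(1/\Delta))$ phases to reach uncertainty $1/n$. The unit ball has room for about $d$ independent copies of this problem with $\Delta\approx1/\sqrt d$, which explains the $\log d$ in the denominator. The next lemma adapts the lower bound of \citet{KL03} to a short initial interval.

\begin{lemma}\label{lem:free}
Let $\Delta\le1/4$ and $n\Delta\ge1/8$. Suppose that $s_t=0$ and $b_t=v$ for $n$ rounds, where $v$ is uniform on $[\frac14,\frac14+\Delta]$. Every learner with two-bit feedback has expected total loss at least
\[
\frac1{32}\max\Big\{\frac18,\ \log\frac{\log n}{2\log(1/\Delta)}\Big\},\qquad\text{where }\log0=-\infty.
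\]
\end{lemma}

\begin{proof}
Fix the learner's random bits. The seller's answers carry no information about $v$. Given the past, $v$ is therefore uniform on an interval $I_t$ of length $w_t\le\Delta$. Let $a\in[0,1]$ be the fraction of $I_t$ below $q_t$. With probability $a$, the buyer refuses, the loss is at least $1/4$, and $w_{t+1}=aw_t$. Otherwise the loss is at least $v-\max\{q_t,\inf I_t\}$, and $w_{t+1}=(1-a)w_t$. Since $w_t\le1/4$,
\begin{equation}\label{eq:free}
\E_t\ell_t\ge\frac a4+\frac{(1-a)^2w_t}2\ge\frac a4+\frac{(1-2a)w_t}4\ge\frac{a+w_t}8.
\end{equation}
Let $\phi(w)=\log\log(1/w)-w/\Delta$ and $\Lambda=\log(1/w_t)>1$. The binary entropy satisfies
\[
h(a)\le a\log(1/a)+a=a\Lambda+a\log(w_t/a)+a\le a\Lambda+w_t.
\]
Using $\log(1+y)\le y$, we obtain
\[
\E_t[\phi(w_{t+1})-\phi(w_t)]\le\frac{h(a)}\Lambda+\frac{2a(1-a)w_t}\Delta\le3(a+w_t)\le24\,\E_t\ell_t.
\]
Let $w=w_{n+1}$. The lengths never increase, so \eqref{eq:free} also gives $n\,\E w\le8\,\E\sum_t\ell_t$. Hence
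\[
32\,\E\sum_t\ell_t\ge\E\Big[\log\frac{\log(1/w)}{\log(1/\Delta)}+\Big(1-\frac w\Delta\Big)+nw\Big].
\]
All three terms are nonnegative, and the last two sum to at least $\min\{1,n\Delta\}\ge1/8$. If $w\le n^{-1/2}$, the first term is at least $\log\frac{\log n}{2\log(1/\Delta)}$. Otherwise the third term is at least $\sqrt n$, which is larger still.
\end{proof}

\section{The Contextual Case: Short Horizons}\label{sec:short}

The algorithm for short horizons uses the short tuning and distinguishes two cases.
\begin{itemize}
\item[(i)] If $\sigma\le\gamma$, it \emph{exploits} its estimates (Section~\ref{sec:exploit}).
\item[(ii)] If $\sigma>\gamma$, it \emph{explores} (Section~\ref{sec:explore}).
\end{itemize}
The three lemmas of this section hold for both tunings.

\subsection{Profit Maximization with Small Widths}\label{sec:exploit}

Cautious offers never reveal that the surplus has been underestimated, so we need an action that does. To \emph{scout at scale $w$}, choose an agent $i$ uniformly, and draw $o\in[w,\infty)$ with density $w/o^2$. Post the single price that gives agent $i$ markup $o$, namely $\hat b+o$ if $i=B$ and $\hat s-o$ if $i=S$. If there is a trade, apply the update $(0,o)$ to agent $i$.

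\begin{lemma}[Scouting]\label{lem:scout}
Scouting at scale $w$ has drop at least $\frac w{2\sigma^2}\out(w)$.
\end{lemma}

\begin{proof}
A trade implies $o\le e_i$, so it lowers $\Psi$ by at least $o^2/\sigma^2$, by Lemma~\ref{lem:single}(a). Integrating against the density, the drop is at least
\[
\frac w{2\sigma^2}\Big(\big|[s_t,b_t]\cap[\hat b+w,\infty)\big|+\big|[s_t,b_t]\cap(-\infty,\hat s-w]\big|\Big)\ge\frac w{2\sigma^2}\out(w).\qedhere
\]
\end{proof}

In an \emph{exploitation round}, the algorithm scouts at scale $\gamma$ with probability $\gamma$. With the remaining probability it acts as follows. If $\hat g\ge6\gamma$, it posts markups $(-3\gamma,-3\gamma)$ and expands if there is no trade. If $\hat g<6\gamma$, it posts any single price and makes no update. All of these offers are budget balanced.

\begin{lemma}[Exploitation]\label{lem:exploit}
If $\sigma\le\gamma$, an exploitation round has $\drop_t\ge0$ and $\E_t\ell_t\le2\,\drop_t+10\gamma$.
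\end{lemma}

\begin{proof}
Scouting contributes at most $2\gamma$ to $\E_t\ell_t$. By Lemma~\ref{lem:scout}, it contributes at least $\frac{\gamma^2}{2\sigma^2}\out(\gamma)\ge\frac12\out(\gamma)$ to $\drop_t$.

Consider the other action. If $\hat g<6\gamma$, or if the offer trades and earns $\hat g-6\gamma$, then \eqref{eq:out} bounds the loss by $\out(\gamma)+8\gamma$, and there is no update. In the remaining case, $e_i<-3\gamma$ for some $i$. By \eqref{eq:expand}, the drop is then at least $9/2-2>2$, which exceeds the loss. Adding the contributions proves the lemma.
\end{proof}

\subsection{Profit Maximization with Large Widths}\label{sec:explore}

Exploration makes no attempt to earn profit, so its drop must pay for the whole surplus $g_t$. It is an explicit relative of the lottery that \citet{CFGLPR26b} obtain from the minimax theorem to pay for lost gain from trade.

Let $\alpha=1/50$, $\eta=10^{-7}$ and $J=[\hat s-\alpha r,\hat b+\alpha r]$. Call the round \emph{separated} if $\hat g\ge4r$. An \emph{exploration round} takes one of four actions, each with probability $1/4$.
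\begin{itemize}
\item \emph{Scouting} at scale $\alpha r$.
\item \emph{Central offer.} In a separated round, post markups $(-2r,-2r)$. Otherwise post a single price drawn uniformly from $J$. After a trade, perform the joint update $\big(\eta,-\frac52\eta(1,1)\big)$. After a failure in a separated round, expand. (If $|J|=0$, post any single price and make no update.)
\item \emph{Edge offer to agent $i$}, one action for each $i$. Post the single price that gives agent $i$ markup $\alpha r$. After a trade, perform the joint update $(-\alpha^2/4,\nu)$, where $\nu_i=\alpha/2$ and the other entry of $\nu$ is $0$.
\end{itemize}
Again, every offer is budget balanced.

\begin{lemma}[Exploration]\label{lem:explore}
Let $\sigma>\gamma$ and $D=\max\{r,\min\{\hat g,1\}\}$. An exploration round satisfies
\[
\drop_t\ge\frac{\eta\kappa}{40D}\,g_t.
\]
\end{lemma}

\begin{proof}
Write $u=e/r$. We bound the drop of each action using Lemma~\ref{lem:joint}.

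\medskip\noindent\textbf{Edge offers.} If the edge offer to $i$ trades, then $u_i\ge\alpha$, and its drop is at least
\begin{equation}\label{eq:edge}
\kappa\Big[\frac{\alpha^2}4\|u\|^2+\alpha u_i-\frac{\alpha^2/2}{1-\alpha^2/4}\Big]\ge\frac{\kappa\alpha^2}4u_i^2.
\end{equation}
If it does not trade, its drop is zero.

\medskip\noindent\textbf{Central offer.} Let $\pi$ be the probability that the central offer trades, with $\pi=0$ if $|J|=0$. Suppose that $\pi>0$. Then $[s_t,b_t]$ meets $J$, so
\[
s_t\le\hat b+\alpha r\qquad\text{and}\qquad b_t\ge\hat s-\alpha r.
\]
This has two consequences. First, the edge offer to either agent is accepted by the other agent, so the edge offer to $i$ trades whenever $u_i\ge\alpha$. Second, $u_i\ge-5$ for both agents. Indeed, in a separated round the trade gives $u_i\ge-2$, and otherwise the displayed inequalities give $e_i\ge-\hat g-\alpha r\ge-5r$.

We have $y^2+5y\le0.11$ for $y\in[-5,\alpha]$, and $y^2+5y\le251y^2$ for $y\ge\alpha$. So after a central trade, the expected change in $\Psi$ is at most
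\[
\kappa\eta\Big[\sum_i(u_i^2+5u_i)+\frac{12.5\eta-1}{1+\eta}+\frac14\Big]
\le\kappa\eta\Big[-\frac12+251\sum_{i:\,u_i\ge\alpha}u_i^2\Big].
\]
Since $251\eta\le\alpha^2/4$, the last sum is covered by \eqref{eq:edge}.

A central failure causes an update only in a separated round. In that case $\pi=0$ and $u_i<-2$ for some $i$, so the expansion has drop at least $\kappa$, by \eqref{eq:expand}.

\medskip\noindent\textbf{Combining the actions.} Let $\pi'=1$ in a separated round and $\pi'=\pi$ otherwise. We have shown that the drops of the central offer and the two edge offers sum to at least $\kappa\eta\pi'/2$.

Let $g^{\rm in}=|[s_t,b_t]\cap J|$. In a separated round, $g^{\rm in}\le\min\{2,\hat g+2\alpha r\}\le2D$. In any other round, $g^{\rm in}=\pi|J|\le5r\pi$. Either way, $\pi'\ge g^{\rm in}/(5D)$. By Lemma~\ref{lem:scout} and $r/\sigma^2=\kappa/r\ge\kappa/D$, scouting has drop at least $\frac{\alpha\kappa}{2D}\out(\alpha r)$. Since $g_t=g^{\rm in}+\out(\alpha r)$,
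\[
\drop_t\ge\frac14\Big[\frac{\eta\kappa}{10D}\,g^{\rm in}+\frac{\alpha\kappa}{2D}\out(\alpha r)\Big]\ge\frac{\eta\kappa}{40D}\,g_t.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:short}
With one-bit feedback and per-round budget balance, the algorithm for short horizons has profit regret $O(T^{2/3})$, uniformly in $d$.
\end{theorem}

\begin{proof}
Capping gives $r\le5\sqrt2$, and hence $D\le8$. In the short tuning $\kappa\ge1$. Since $\ell_t\le g_t$, Lemmas~\ref{lem:exploit} and~\ref{lem:explore} show that every round satisfies
\[
\E_t\ell_t\le\frac{320}\eta\,\drop_t+10\gamma.
\]
The potential is nonnegative and capping does not increase it. So $\E\sum_t\drop_t$ is at most the initial potential, which is $(\|s\|^2+\|b\|^2)/\theta\le16/\gamma^2$. The regret is therefore $O(\gamma^{-2}+\gamma T)=O(T^{2/3})$.
\end{proof}

\section{The Contextual Case: Long Horizons}\label{sec:long}

In the long tuning, $\kappa$ can be as small as about $1/\log(1/\sigma)$. Exploration then no longer pays for a round with a small width and a large surplus. Section~\ref{sec:probe} handles these rounds and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:norms} treats other norms.

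\subsection{Profit Maximization at the Optimal Rate}\label{sec:probe}

The algorithm for long horizons uses the long tuning and distinguishes three cases. Pseudocode is in Appendix~\ref{app:code}.
\begin{itemize}
\item[(i)] If $\sigma\le\gamma$, it exploits.
\item[(ii)] If $\gamma<\sigma\le\eps_0$ and $\hat g>\sqrt\sigma$, it \emph{probes}, as described below.
\item[(iii)] Otherwise, it explores.
\end{itemize}
For each agent $i$ and each $k\in\{2,\dots,K\}$, it stores a probability measure $\mu^i_k$, initially uniform on $2\B$. To \emph{reweight} a measure by $f$ is to multiply its density by $f$ and normalize. The potential is now $\Psi+\Phi$, where
\[
\Phi=\sum_{i\in\{S,B\}}\sum_{k=2}^K\frac{128}{L_k}\log\frac1{\mu^i_k(z^i+\eps_k\B)}\ge0.
\]

When $\gamma<\sigma\le\eps_0$, the \emph{index} of the round is the $k\in\{2,\dots,K\}$ with $\eps_{k-1}<\sigma\le\eps_{k-2}$. In such a round we put
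\[
\delta=\sigma^{1/6}\le2^{-10},\qquad \zeta=\delta\sigma,\qquad \lambda=\log(1/\delta).
\]
Since $\sigma^4\le\eps_k\le\sigma^2$ and $\log3\le\lambda/4$, we have
\begin{equation}\label{eq:scales}
\eps_k\le\zeta,\qquad 12\lambda\le L_k\le24\lambda,\qquad \frac1{L_k}\log\frac1{3\delta}\ge\frac1{32}.
\end{equation}

In a \emph{probing round} of index $k$, let $i$ be a dominating agent and $j$ the other agent. Write $\mu=\mu^i_k$ and $Y(\xi)=\ip{\xi-c^i,x}$. Choose any $y^*$ such that
\[
\delta\le\mu(Y\le y^*)\le2\delta.
\]
One exists because $Y$ has a continuous distribution. Let $y$ be the point of $[-4\sigma,4\sigma]$ closest to $y^*$. The algorithm takes one of three actions.
\begin{itemize}
\item \emph{Scouting} at scale $\sigma$, with probability $\sigma$.
\item \emph{High offer}, with probability $\delta^2$. Post markups $o_i=y+2\zeta$ and $o_j=-\delta^4$. After a trade, reweight $\mu$ by
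\[
f_\uparrow=\delta^{(y+\zeta-Y)_+/\zeta}
\]
and apply the update $(0,y_+)$ to agent $i$. After a failure, apply the update $(1/\delta-1,\,y/\delta)$ to agent $i$. We call this last update the \emph{collapse}.
\item \emph{Low offer}, with probability $1-\sigma-\delta^2$. Post markups $o_i=y-2\zeta$ and $o_j=-\delta^4$. After a trade, do nothing. After a failure, reweight $\mu$ by
\[
f_\downarrow=\delta^{(Y-y+\zeta)_+/\zeta}
\]
and expand.
\end{itemize}
Both offers are budget balanced, since $\hat g+o_i+o_j\ge\delta^3-5\delta^6-\delta^4>0$. The next two lemmas quantify the new updates and are proved in Appendix~\ref{app:long}.

\begin{lemma}[Reweighting]\label{lem:reweight}
In a probing round, the following hold.
\begin{enumerate}
\item[(a)] Reweighting by $f_\downarrow$ lowers $\Phi$ by at least $4\cdot\mathbf 1\{y\le y^*\}-11(e_i-y+2\zeta)_+/\zeta$.
\item[(b)] If $e_i\ge y+2\zeta$, reweighting by $f_\uparrow$ lowers $\Phi$ by at least $\delta^2\,\mathbf 1\{y\ge y^*\}$.
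\end{enumerate}
\end{lemma}

\begin{lemma}[Collapse]\label{lem:collapse}
The collapse lowers $\Psi$ by at least $\frac1{32}-\frac{(e_i-y)^2}{\delta\sigma^2}$.
\end{lemma}

The bounds in Lemmas~\ref{lem:reweight}(a) and~\ref{lem:collapse} can be very negative. We now show that the round as a whole still pays for its loss.

\begin{lemma}[Probing]\label{lem:probe}
A probing round satisfies $\E_t\ell_t\le83\,\drop_t$.
\end{lemma}

\begin{proof}
Given $y^*$, the error vector $e$ determines which of the two offers would trade. We split according to the low offer.

\medskip\noindent\textbf{The low offer would trade.} Here $e_j\ge-\delta^4$ and $e_i\ge y-2\zeta$, and the low offer has drop zero. Let $H$ be the drop of the high offer.
\begin{itemize}
\item Suppose that the high offer would fail. Then $|e_i-y|\le2\zeta$, and Lemma~\ref{lem:collapse} gives $H\ge\frac1{32}-4\delta\ge\frac1{40}$.
\item Suppose that it would trade, so that $e_i\ge y+2\zeta$. Lemmas~\ref{lem:reweight}(b) and~\ref{lem:single}(a) give $H\ge\delta^2\mathbf 1\{y\ge y^*\}+y_+^2/\sigma^2$. If $y<y^*$ then $y=4\sigma$, so $H\ge\delta^2$ in any case.
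\end{itemize}
By \eqref{eq:out}, either offer, when it trades, has loss at most
\[
\out(\sigma)+2\sigma-o_i-o_j\le\out(\sigma)+7\sigma+\delta^4\le\out(\sigma)+2\delta^4.
\]
Scouting contributes at most $2\sigma\le\delta^4$ to the expected loss. The bounds on $H$ therefore give
\[
\E_t\ell_t\le\out(\sigma)+3\delta^4+2\delta^2\,\mathbf 1\{\text{the high offer would fail}\}\le\out(\sigma)+83\delta^2H.
\]
By Lemma~\ref{lem:scout}, $\drop_t\ge\frac12\out(\sigma)+\delta^2H$. This proves the claim in the first case.

\medskip\noindent\textbf{The low offer would fail.} Let $\rho=\|e\|/\sigma$ and $Q=\rho^2/4+2$. We claim that the low offer has drop at least $Q$. By \eqref{eq:expand} and Lemma~\ref{lem:reweight}(a), its drop is at least
\begin{equation}\label{eq:low}
\frac{\rho^2}2-2+4\cdot\mathbf 1\{y\le y^*\}-\frac{11(e_i-y+2\zeta)_+}\zeta.
\end{equation}

\emph{Sub-case 1: agent $i$ would refuse.} Then $e_i<y-2\zeta$, and the last term vanishes. If $y\le y^*$, then \eqref{eq:low} equals $\rho^2/2+2\ge Q$. If $y>y^*$, then $y=-4\sigma$, so $\rho\ge4$ and $\rho^2/2-2\ge Q$.

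\emph{Sub-case 2: agent $j$ would refuse.} Then $e_j<-\delta^4$, so $\rho\ge\delta^{-2}$. The last term has absolute value at most
\[
\frac{11(\rho+5)}\delta\le\frac{22\rho}\delta\le22\delta\rho^2\le\frac{\rho^2}8.
\]
Hence \eqref{eq:low} is at least $3\rho^2/8-2\ge Q$, and the claim follows.

The high offer would fail as well. By Lemma~\ref{lem:collapse}, it raises the potential by at most $(\rho+4)^2/\delta\le16Q/\delta$. Scouting has nonnegative drop, so
\[
\drop_t\ge(1-\sigma-\delta^2)Q-\delta^2\cdot\frac{16Q}\delta\ge\frac Q2\ge1.
\]
Since $\ell_t\le2$, the lemma holds in this case too.
\end{proof}

\begin{theorem}\label{thm:long}
With one-bit feedback and per-round budget balance, the algorithm for long horizons has profit regret $O\big(d\log(2+\log T/\log 2d)\big)$.
\end{theorem}

\begin{proof}
We first check that $\kappa/D\ge1/32$ in every exploration round, applying Lemma~\ref{lem:single}(c) to a dominating agent. If $\sigma>\eps_0$, then $\kappa\ge\omega_0/2=1/4$, while $D\le8$ by capping. Otherwise the round has an index $k$, and $\hat g\le\sqrt\sigma$. Since $r\le\sqrt2\sigma\le\sqrt\sigma$, \eqref{eq:scales} gives
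\[
\kappa\ge\frac1{2L_k}\ge\frac1{48\lambda}\ge\frac\delta{48}\ge\delta^3=\sqrt\sigma\ge D.
\]
Lemmas~\ref{lem:exploit}, \ref{lem:explore} and~\ref{lem:probe} now show that every round satisfies
\begin{equation}\label{eq:round}
\E_t\ell_t\le\frac{1280}\eta\,\drop_t+10\gamma.
\end{equation}
As before, $\E\sum_t\drop_t$ is at most the initial potential. Initially, each quadratic term of $\Psi$ is at most $d$, and
\[
F(I/d)\le\frac d2\log(1+2^{120})+d\sum_{k=1}^K\frac{\log(1+\eps_k^{-2})}{L_k}\le d(42+3K).
\]
Each ball $z^i+\eps_k\B$ lies in $2\B$ and has initial measure $(\eps_k/2)^d$, so initially $\Phi\le512dK$. Summing \eqref{eq:round} bounds the regret by $O(dK)+10\gamma T$. Finally, $\gamma T=1$, and $L_k=2^kL_0$ with $L_0\ge\frac12\log2d$ gives $K=O(\log(2+\log T/\log2d))$.
\end{proof}

The matching lower bound packs independent copies of Lemma~\ref{lem:free} into the unit ball. Its proof is in Appendix~\ref{app:long}.

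\begin{proposition}\label{prop:lower}
Every algorithm with two-bit feedback, budget balanced or not, has profit regret $\Omega(\mathcal R(d,T))$, even when it knows that $s=0$.
\end{proposition}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:lower} and the better of Theorems~\ref{thm:short} and~\ref{thm:long}.

\begin{corollary}\label{cor:pricing}
In one-sided contextual pricing, where $b,x_t\in\B$ and the loss is $(b_t)_+-q_t\mathbf 1\{q_t\le b_t\}$, the minimax expected regret is $\Theta(\mathcal R(d,T))$.
\end{corollary}

\begin{proof}
Run our algorithm with a simulated seller $s=0$, and post $\max\{q_t,0\}$ to the buyer. If $p_t<0$, the simulated seller refuses. If $p_t\ge0$, then $q_t\ge0$ and the buyer's answer is the trade bit. In both cases the revenue is at least the simulated profit. Conversely, a pricing algorithm is a bilateral trade algorithm with $p_t=0$, so Proposition~\ref{prop:lower} applies to it.
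\end{proof}

\paragraph{Computation.} Apart from finding $y^*$, the algorithms use only elementary matrix computations. Each $\mu^i_k$ has density proportional to $\exp(-V)$ on $2\B$, where $V$ is a sum of at most $T$ convex hinge functions of slope at most $\lambda/\zeta\le T^{4/3}$. For convex $M$-Lipschitz $V$, such a measure can be sampled to total variation distance $\epsilon$ in time polynomial in $d$, $M$ and $1/\epsilon$ \citep{LV07}. By the Chernoff bound, the empirical $\frac32\delta$-quantile of $O(\delta^{-1}\log T)$ samples is a valid $y^*$ except with probability $T^{-2}$. Lemma~\ref{lem:probe} holds for every valid $y^*$, so sampling adds $O(1)$ to the regret. Both bounds are thus attained with $\mathrm{poly}(d,T)$ operations on real numbers.

\subsection{Profit Maximization with Other Norms}\label{sec:norms}

\begin{theorem}\label{thm:norms}
Let $\cK$ be the unit ball of any norm on $\R^d$. Suppose that $s,b\in\cK$ and that the contexts lie in the dual unit ball. Profit regret $O(d\log\log(4+T/d))$ is attainable with one-bit feedback and per-round budget balance. For $\cK=[-1,1]^d$ and $T\ge d$, this is optimal even with two-bit feedback and no budget constraint.
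\end{theorem}

\begin{proof}
By the theorem of \citet{John48}, some invertible linear map puts $\cK$ in a position with $\B\subseteq\cK\subseteq\sqrt d\,\B$. Applying the inverse transpose to the contexts preserves the valuations and gives $\|x_t\|_2\le1$. Run the algorithm for long horizons with $\eps_0=2^{-60}$, $\gamma=\min\{1,d/T\}$, initial matrices $I$, and initial measures uniform on $2\cK$. In $\Phi$, replace $z^i+\eps_k\B$ by $z^i+\eps_k\cK$.

The proof of \eqref{eq:round} uses the normalization only through four facts: $\|x\|_2\le1$; $|s_t|,|b_t|\le1$; $\eps_0\le2^{-60}$; and $|Y-e_i|\le\eps_k$ on the neighborhood of $z^i$ that appears in $\Phi$. All four still hold. So do the bounds on the initial potential, because $\|z^i\|_2^2\le d$ and $z^i+\eps_k\cK$ has initial measure $(\eps_k/2)^d$. The regret is $O(dK+\gamma T)$, where now $K=O(\log\log(4+T/d))$ and $\gamma T\le d$.

The lower bound is that of \citet{CFGLPR26a}. It also follows by applying Lemma~\ref{lem:free} independently along each coordinate, with $\Delta=1/4$ and $n=\lfloor T/d\rfloor$.
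\end{proof}

\appendix

\section{Pseudocode for Profit Maximization}\label{app:code}

\begin{algorithm}[H]
\caption{One-bit, budget-balanced pricing for either tuning}
\begin{algorithmic}[1]
\State Set $c^S=c^B=0$, and initialize $A^S,A^B$ as the tuning prescribes
\State In the long tuning, let every $\mu^i_k$ be uniform on $2\B$
\For{$t=1,\dots,T$}
  \State Receive $x_t$; if $x_t=0$, post $p_t=q_t=0$ and go to the next round
  \While{$\sigma_i>5$ for some agent $i$}
    \State Apply the update $(1,-2\ip{c^i,x_t})$ to agent $i$ \Comment{Capping}
  \EndWhile
  \State Compute $\hat s,\hat b,\hat g,\sigma,r$
  \If{$\sigma\le\gamma$}
    \State Play an exploitation round \Comment{Section~\ref{sec:exploit}}
  \ElsIf{the tuning is long, $\sigma\le\eps_0$ and $\hat g>\sqrt\sigma$}
    \State Play a probing round \Comment{Section~\ref{sec:probe}}
  \Else
    \State Play an exploration round \Comment{Section~\ref{sec:explore}}
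  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\section{Omitted Content from Section~\ref{sec:model}}\label{app:model}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
We omit the superscript $i$ and mark the new state with primes. We have $A'=A^{1/2}(I-\frac\tau{1+\tau}\Pi)A^{1/2}$, where $\Pi$ is the orthogonal projection onto the line spanned by $A^{1/2}x$. Since $\tau>-1$, this matrix is positive definite, and
\[
(A')^{-1}=A^{-1}+\tau xx^\top/\sigma_i^2,\qquad \det A'=\frac{\det A}{1+\tau}.
\]

(a) Let $a=v/(1+\tau)$. Then $\ip{z-c',x}=e_i-a$, and
\[
(z-c')^\top(A')^{-1}(z-c')=(z-c)^\top A^{-1}(z-c)+\frac{a^2-2ae_i}{\sigma_i^2}+\frac{\tau(e_i-a)^2}{\sigma_i^2}.
\]
This gives both forms of the change. If $\tau=0$ and $0\le v\le e_i$, then $F(A)$ is unchanged and $(v^2-2ve_i)/\sigma_i^2\le-v^2/\sigma^2$.

(c) By the matrix determinant lemma,
\[
\det(\eps_k^2I+A')=\Big(1-\frac\tau{1+\tau}\beta_{i,k}\Big)\det(\eps_k^2I+A),
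\]
which gives the identity. By Cauchy--Schwarz and $\|x\|\le1$,
\[
\sigma_i^4=(x^\top Ax)^2\le\big(x^\top A(\eps_k^2I+A)^{-1}Ax\big)\big(x^\top(\eps_k^2I+A)x\big)\le\beta_{i,k}\sigma_i^2(\eps_k^2+\sigma_i^2).
\]

(b) In the long tuning, apply $\log(1+y)\le y$ to (c). In the short tuning, the change is $-\log(1+\tau)+\tau\theta\|x\|^2/\sigma_i^2$, and $\log(1+\tau)\ge\tau/(1+\tau)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:joint}]
Add the bounds in Lemma~\ref{lem:single}(a) and (b) with $v=r\nu_i$, multiply by $\sigma_i^2/\sigma^2$, and sum over the agents. The expected change is at most
\[
\frac1{\sigma^2}\Big[\tau\|e\|^2-2r\ip{\nu,e}+\frac{r^2\|\nu\|^2-\tau r^2}{1+\tau}\Big]+\frac{2\tau_+\theta}{\sigma^2}.
\]
The last term vanishes if $\tau\le0$ or if the tuning is long. Otherwise $\sigma>\gamma$ and $\kappa\ge1$, so this term is at most $\tau_+/4\le\kappa\tau_+/4$. Substituting $e=ru$ and $r^2=\kappa\sigma^2$ gives the stated bound. For \eqref{eq:expand}, take $\tau=-1/2$ and $\nu=0$, and use $\kappa\le2$.
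\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:cap}]
For this update, $e_i-v/(1+\tau)=\ip{z^i,x}\in[-1,1]$. Both tunings have $\theta\le1/8$ and $\kappa_i\ge1/4$; in the long tuning, the latter follows from Lemma~\ref{lem:single}(c) with $k=0$. By Lemma~\ref{lem:single}(a) and (b), the change in $\Psi$ is at most $\frac2{25}-\frac18+\frac1{200}<0$.
\end{proof}

\section{Omitted Content from Section~\ref{sec:long}}\label{app:long}

\begin{proof}[Proof of Lemma~\ref{lem:reweight}]
Let $N=z^i+\eps_k\B$. By \eqref{eq:scales}, $|Y-e_i|\le\eps_k\le\zeta$ on $N$. Reweighting by a function $f$ with values in $(0,1]$ lowers $\Phi$ by at least
\[
\frac{128}{L_k}\Big(\log\frac1Z+\inf_N\log f\Big),\qquad\text{where } Z=\int f\,d\mu\le1.
\]

(a) On $N$ we have $\log f_\downarrow\ge-\lambda(e_i-y+2\zeta)_+/\zeta$, and $128\lambda/L_k\le11$ by \eqref{eq:scales}. This gives the negative term. Moreover, $f_\downarrow\le\delta$ wherever $Y\ge y$. If $y\le y^*$, then $Z\le\mu(Y\le y^*)+\delta\le3\delta$, and \eqref{eq:scales} gives $\frac{128}{L_k}\log\frac1Z\ge4$.

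(b) On $N$ we have $Y\ge y+\zeta$, so $f_\uparrow=1$ there. Moreover, $f_\uparrow\le\delta$ wherever $Y\le y$. If $y\ge y^*$, then $Z\le1-\delta(1-\delta)\le1-\delta/2$. The decrease is then at least $64\delta/L_k\ge\delta/\lambda\ge\delta^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:collapse}]
The collapse has $1+\tau=1/\delta$ and $v/(1+\tau)=y$, and $\sigma_i=\sigma$. By Lemma~\ref{lem:single}(a), the quadratic term grows by at most $(e_i-y)^2/(\delta\sigma^2)$. Every term of the sum in Lemma~\ref{lem:single}(c) is nonpositive, so we may keep only the one for the index $k$ of the round. Since $1-\beta_{i,k}\le\eps_k^2/\sigma^2\le\delta$, that term is
\[
\frac1{L_k}\log\big(1-(1-\delta)\beta_{i,k}\big)\le\frac{\log(2\delta)}{L_k}\le-\frac1{32},
\]
by \eqref{eq:scales}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let
\[
m=\min\big\{\max\{1,d-1\},\lfloor T^{2/3}\rfloor\big\},\qquad n=\lfloor T/m\rfloor,\qquad \Delta=\frac1{4\sqrt m}.
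\]
Then $n\Delta\ge T/(8m^{3/2})\ge1/8$. Set $s=0$, and split the first $mn$ rounds into $m$ blocks of length $n$. Any remaining rounds have context $0$ and nonnegative loss.

If $d\ge2$, take orthonormal vectors $a_0,\dots,a_m$, and let $b=\frac12a_0+\sum_{j=1}^m2U_ja_j$, where the $U_j$ are independent and uniform on $[0,\Delta]$. Then $\|b\|^2\le1/2$. Throughout block $j$ the context is $(a_0+a_j)/2$, so the buyer's valuation is $1/4+U_j$. If $d=1$, use the context $1$ and $b=1/4+U_1$.

Each $U_j$ is independent of everything observed before block $j$. By Lemma~\ref{lem:free}, the expected regret is at least
\[
\frac m{32}\max\Big\{\frac18,\ \log\frac{\log n}{\log16m}\Big\},
\]
and some fixed $b$ attains this bound. If $m=\lfloor T^{2/3}\rfloor$, the bound is $\Omega(T^{2/3})$.

Otherwise $d/2\le m\le d$ and $n\ge T^{1/3}/2$. Put $X=\log T/\log2d$. If $X\le256$, the first entry of the maximum gives $\Omega(d)=\Omega(d\log(2+X))$. If $X>256$, then $T>2^{256}$, so $\log n\ge\frac14\log T$, while $\log16m\le4\log2d$. The second entry is then at least $\log(X/16)\ge\frac12\log X$, and the regret is again $\Omega(d\log(2+X))$.
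\end{proof}

\end{document}
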